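\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hm}{\mathcal H_{-1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rng}{\operatorname{Rng}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ol}{\overline}

\title[Boundary values and the central limit theorem]
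{Boundary values of inner functions and the central limit theorem for non-reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kipnis and Varadhan proved that an additive functional of a reversible ergodic Markov chain is asymptotically normal whenever the observable lies in the space $\Hm$. Without reversibility this condition still gives a diffusive bound and tightness, and the central limit theorem is known under various sector conditions. We show that $\Hm$ alone does not suffice: every bounded variance mixture of Brownian motions occurs as a scaling limit. We also show that the sector condition and the graded sector condition are sharp. The main examples come from the compressed shift on a model space, where the obstruction is an inner function with no non-tangential limit at the point $1$.
\end{abstract}

\maketitle

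\section{Introduction}

Let $(X_t)_{t\in\Z}$ be a stationary ergodic Markov chain on a standard Borel space, with marginal law $\pi$ and transition operator $Q$ on $L^2(\pi)$. For a real $f\in L^2(\pi)$, put $S_n=S_n(f)=f(X_1)+\dots+f(X_n)$. We say that $f$ \emph{satisfies the central limit theorem} if $S_n/\sqrt n$ converges in law to a centered, possibly degenerate, normal variable. The Dirichlet form of the chain is
$$\cE(g)=\Re\langle(\Id-Q)g,g\rangle=\tfrac12\E|g(X_1)-g(X_0)|^2,$$
and $\Hm$ is the space of real $f\in L^2(\pi)$ for which there is a constant $C$ with
\begin{equation}\label{H-1}
|\langle f,g\rangle|^2\le C\,\cE(g),\qquad g\in L^2(\pi).
\end{equation}
In continuous time the generator $L$ takes the place of $Q-\Id$, and sums become integrals.

Condition \eqref{H-1} involves only the symmetric part of the dynamics. For this reason it can be verified for many particle systems and random media, and it is the basic hypothesis of the theory presented in \cite{KLO}. It implies that $\E S_n^2=O(n)$ and that the rescaled paths are tight \cite{Wu,KLO,CL}. The following theorem collects general situations in which it is known to imply more.

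\begin{theorem}\label{known}
Every $f\in\Hm$ satisfies the central limit theorem in each of the following cases.
\begin{enumerate}
\item $Q$ is self-adjoint \cite{KV}, or normal \cite{GL}.
\item The two-sided tail $\sigma$-field of the chain is trivial \cite{Pe}.
\item The \emph{sector condition} holds \cite{Va,Wu,CL}: for some constant $C$,
\begin{equation}\label{sector}
|\Im\langle Qg,g\rangle|\le C\,\cE(g)\quad\text{for all complex }g\in L^2(\pi).
\end{equation}
\item Time is continuous and the \emph{graded sector condition} holds \cite{SVY,HTV}. That is, $L^2(\pi)=\bigoplus_{n\ge0}\mathcal G_n$; on a common core for $L$ and $L^*$, the symmetric part of $L$ preserves each $\mathcal G_n$ and the antisymmetric part $L_a$ maps $\mathcal G_n$ into $\mathcal G_{n-1}\oplus\mathcal G_{n+1}$; and
\begin{equation}\label{graded}
|\langle L_ag,g'\rangle|\le c_n\,\cE(g)^{1/2}\cE(g')^{1/2},\qquad g\in\mathcal G_n,\ g'\in\mathcal G_{n+1},
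\end{equation}
where $(c_n)$ is positive, non-decreasing, and $\sum 1/c_n=\infty$.
\end{enumerate}
\end{theorem}

The $\Hm$ condition also suffices for random walks in doubly stochastic environments, under ellipticity assumptions \cite{KT,To}. These results leave a basic question open: \emph{does \eqref{H-1} by itself imply the central limit theorem?} Our main result answers it in the negative, even when the asymptotic variance exists and is positive.

\begin{theorem}\label{MT-one}
Let $V\ge0$ be any bounded random variable and let $W$ be a standard Brownian motion independent of $V$. There are a stationary ergodic Markov chain and an $f\in\Hm$, with moments of all orders, such that $\E S_n^2/n\to\E V$ and
$$\big(S_{\lfloor ns\rfloor}/\sqrt n\big)_{0\le s\le1}\ \longrightarrow\ \big(\sqrt V\,W_s\big)_{0\le s\le 1}\quad\text{in law in }D[0,1].$$
Moreover, $\|Q^ng-\int g\,d\pi\|\to0$ for every $g\in L^2(\pi)$.
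\end{theorem}

The limit is Gaussian only if $V$ is constant. We will deduce that the central limit theorem can fail for a bounded $f\in\Hm$, under every normalization and along every subsequence (Corollary \ref{bounded}), and that it fails in continuous time (Corollary \ref{cont}).

The examples come from function theory. For a non-constant inner function $I$ on the unit disk $\D$, let $K_I=H^2\ominus IH^2$, let $P_I$ be the orthogonal projection onto $K_I$, and let $A_zh=P_I(zh)$ be the compressed shift. Extending work of Ahern and Clark \cite{AC}, Hartmann and Ross \cite{HR} study boundary values through the vectors $(\Id-\ol\lambda A_z)^{-1}h$, $h\in K_I$. These stay bounded as $\lambda\to1$ non-tangentially exactly when the interpolation problem
\begin{equation}\label{HRint}
h=(1-z)k+Iu,\qquad k\in K_I,\ u\in H^2,
\end{equation}
has a solution. For Blaschke products they solve \eqref{HRint} in the Takenaka--Malmquist--Walsh basis, where the coordinates of $k$ are given by boundary values at $1$.

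To bring this to bear on Markov chains, call a complex random variable \emph{standard} if its real and imaginary parts are independent $N(0,1)$ variables. Call a family standard if its members are independent and standard. Given a standard family $(\xi(t))_{t\in\Z}$ and $h=\sum h_mz^m\in H^2$, write
$$h[t]=\sum_{m\ge0}h_m\,\xi(t-m).$$
Let $X^I_t$ be the list of the variables $e[t]$, where $e$ runs through an orthonormal basis of $K_I$. For $h\in K_I$ we have $A_z^*h=(h-h(0))/z$, and so $h[t+1]=h(0)\xi(t+1)+(A_z^*h)[t]$. Hence $X^I$ is a stationary ergodic Markov chain, and the observables defined by $f_h(X_t^I)=\Re h[t]$ satisfy $Qf_h=f_{A_z^*h}$. Consequently
$$\langle(\Id-rQ)^{-1}f_h,f_h\rangle=\Re\langle h,(\Id-rA_z)^{-1}h\rangle,\qquad 0<r<1.$$
The left side governs the variance of $S_n$, and the right side is the real part of a function of the kind studied in \cite{HR}. We will see that $f_h\in\Hm$ amounts to \eqref{HRint} with one additional free constant, and that this constant allows the boundary value to disappear.

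\begin{theorem}\label{MT-two}
For the chain $X^I$ the following hold.
\begin{enumerate}
\item Every $f_h\in\Hm$ satisfies the central limit theorem if and only if $I$ has a non-tangential limit at $1$.
\item Every $f_h\in\Hm$ belongs to $\Rng(\Id-Q)$ if and only if $I$ has an angular derivative in the sense of Carath\'eodory at $1$.
\end{enumerate}
\end{theorem}

In these chains $S_n$ is Gaussian, and only its variance can misbehave. To prove Theorem \ref{MT-one} we let the zeros of a Blaschke product move at random along horocycles at $1$. Such a motion does not change the coordinates of the solution of \eqref{HRint} for the partial products, and this gives an exact conservation law.

Our last result says that the growth restrictions in parts (3) and (4) of Theorem \ref{known} cannot be relaxed.

\begin{theorem}\label{MT-three}
\begin{enumerate}
\item Let $\omega:(0,2]\to[1,\infty)$ satisfy $\omega(x)\to\infty$ as $x\to0$, however slowly. There are a stationary ergodic chain with
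$$|\Im\langle Qg,g\rangle|\le\omega(\cE(g))\,\cE(g)\quad\text{for all non-constant $g$ with }\|g\|=1,$$
and an $f\in\Hm$, such that $S_n/\sqrt n$ does not converge in law.
\item Let $(c_n)_{n\ge0}$ be positive and non-decreasing with $\sum1/c_n<\infty$. There are a stationary ergodic Markov process, graded as in Theorem \ref{known}(4) and satisfying \eqref{graded}, and an $f\in\Hm$, such that $t^{-1/2}\int_0^tf(X_s)\,ds$ does not converge in law.
\end{enumerate}
\end{theorem}

Stationary sequences with linearly growing variance and no central limit theorem have long been known; see for instance \cite{He}. They do not settle the question above. If a sequence is made Markov by taking its whole past as the state, then Lemma \ref{fb} shows that $\Hm$ contains only sums of a martingale difference and a coboundary. We know of no earlier counterexample satisfying \eqref{H-1}.

Several of our tools are classical. The forward-backward decomposition goes back to Lyons and Zheng \cite{LZ} and, without reversibility, to \cite{Wu,SVY}. The correspondence between inner functions and Gaussian Markov chains, and the realization of a product as a cascade of unitary systems, belong to linear systems theory; see \cite{LP}. Theorem \ref{MT-three} uses the Stern--Stolz divergence argument for continued fractions \cite{Wall}.

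Section \ref{S2} prepares the proofs of Theorems \ref{MT-one} and \ref{MT-two}, which are given in Section \ref{S3}. The two parts of Theorem \ref{MT-three} are proved in Sections \ref{S4} and \ref{S5}. Statements and displayed formulas share one counter within each section.

\section{Preliminaries}\label{S2}

We begin with a known description of $\Hm$ (compare \cite{Wu,CL}) and its short proof.

\begin{lemma}\label{fb}
A real function $f$ belongs to $\Hm$ if and only if there is a real square integrable random variable $G$ such that
$$f=g_0-g_1,\qquad g_0(X_0)=\E[G\mid X_0],\quad g_1(X_1)=\E[G\mid X_1].$$
In this case
\begin{equation}\label{tele}
S_n=\sum_{t=1}^n\big(g_0(X_{t-1})-g_1(X_t)\big)+g_0(X_n)-g_0(X_0).
\end{equation}
Furthermore, $\|S_n\|_2\le4\sqrt n\,\|G\|_2$, and the variables $S_n^2/n$ are uniformly integrable.
\end{lemma}

\begin{proof}
For real $g$ we have $\langle g_0-g_1,g\rangle=\E[G\,(g(X_0)-g(X_1))]$. One implication therefore follows from the Cauchy--Schwarz inequality. The other follows from the Riesz representation theorem, applied to the functional $g(X_0)-g(X_1)\mapsto\langle f,g\rangle$. Formula \eqref{tele} is a rearrangement of the sum.

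After conditioning, we may assume that $G=G(X_0,X_1)$. With $G_t=G(X_{t-1},X_t)$,
$$g_0(X_{t-1})-g_1(X_t)=\big(G_t-g_1(X_t)\big)-\big(G_t-g_0(X_{t-1})\big).$$
The second terms on the right are stationary ergodic martingale differences of norm at most $\|G\|_2$, and so are the first terms when time is reversed. This gives the bound on $\|S_n\|_2$. Each of the two sums, divided by $\sqrt n$, converges in law to a normal variable with the same second moment, by the Billingsley--Ibragimov theorem. Their squares are thus uniformly integrable, and the last assertion follows.
\end{proof}

\begin{proposition}\label{abel}
If $f\in\Hm$ and $S_n/\sqrt n$ converges in law, then $\langle(\Id-rQ)^{-1}f,f\rangle$ has a limit as $r\to1^-$.
\end{proposition}

\begin{proof}
By uniform integrability, $\E S_n^2/n$ converges. Since
$$\E S_n^2=n\|f\|^2+2\sum_{m=1}^{n-1}(n-m)\langle Q^mf,f\rangle,$$
we have
$$2\langle(\Id-rQ)^{-1}f,f\rangle-\|f\|^2=(1-r)^2\sum_{n\ge1}r^{n-1}\,\E S_n^2,$$
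and the right side tends to $\lim \E S_n^2/n$.
\end{proof}

Now let $\{\lambda_j\}_{j\ge1}\subset\D$ be a Blaschke sequence. We normalize the partial products and the Takenaka--Malmquist--Walsh functions at the point $1$:
$$\kappa_j=\frac{\sqrt{1-|\lambda_j|^2}}{|1-\lambda_j|},\qquad
B_j=\prod_{i\le j}\frac{1-\ol{\lambda_i}}{1-\lambda_i}\,\frac{z-\lambda_i}{1-\ol{\lambda_i}z},\qquad
\gamma_j=\kappa_j\frac{1-\ol{\lambda_j}}{1-\ol{\lambda_j}z}\,B_{j-1}.$$
Then $B_j(1)=1$, $\gamma_j(1)=\kappa_j$, and $\sum\kappa_j^2$ is the Ahern--Clark sum. Direct computation gives
\begin{equation}\label{TMW}
\gamma_j=\ol{\lambda_j}\,z\gamma_j+\kappa_j(1-\ol{\lambda_j})B_{j-1},\qquad B_{j-1}-B_j=\kappa_j(1-z)\gamma_j.
\end{equation}
Summing the second identity yields
\begin{equation}\label{kernel}
1=(1-z)\sum_{j\le J}\kappa_j\gamma_j+B_J.
\end{equation}
Thus $k=\sum_{j\le J}\kappa_j\gamma_j$ is the solution of \eqref{HRint} for $I=B_J$ and $h=P_I1$, as in \cite{AC,HR}. Its coordinates depend on $\lambda_j$ only through $\kappa_j$.

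For $\kappa>0$, consider accordingly the horocycle
$$C_\kappa=\{\lambda\in\C:1-|\lambda|^2=\kappa^2|1-\lambda|^2\},$$
which includes the point $1$. Reading $z$ as a delay of one time unit, the identities \eqref{TMW} suggest the following map $T_{\kappa,\lambda}:(y,\zeta)\mapsto(y',\zeta')$ of $\C^2$, for $\lambda\in C_\kappa$:
\begin{equation}\label{Tmap}
y'=\ol\lambda y+\kappa(1-\ol\lambda)\zeta,\qquad
\zeta'=\kappa(1-\ol\lambda)y+\beta\zeta,\qquad\text{where }\beta=1-\kappa^2(1-\ol\lambda).
\end{equation}

\begin{lemma}\label{unitary}
The map $T_{\kappa,\lambda}$ is unitary, it is the identity when $\lambda=1$, and
$$\zeta-\zeta'=\kappa(y'-y),\qquad|\beta|=|\lambda|.$$
If $\kappa>1$, then $\beta\ne0$, $1-|\lambda|\le2\kappa^{-2}$, and $\lambda\mapsto\beta/|\beta|$ is a homeomorphism of $C_\kappa$ onto the unit circle $\T$ which sends $1$ to $1$.
\end{lemma}

\begin{proof}
The matrix of the map is $\Id-(1-\ol\lambda)vv^\top$ with $v=(1,-\kappa)^\top$. It preserves $\kappa y+\zeta$, fixes $v^\perp$, and multiplies $v$ by $w=1-(1+\kappa^2)(1-\ol\lambda)$. The equation $|w|=1$ reads $(1+\kappa^2)|1-\lambda|^2=2\Re(1-\lambda)$, which is the equation of $C_\kappa$. Next,
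$$\ol\lambda=\frac{\kappa^2+w}{1+\kappa^2},\qquad\beta=\frac{1+\kappa^2w}{1+\kappa^2},$$
so $|\beta|=|\lambda|$. If $\kappa>1$ and $w$ runs through $\T$, then $\beta$ runs through a circle surrounding the origin, on which $|\beta|\ge(\kappa^2-1)/(\kappa^2+1)$.
\end{proof}

We connect infinitely many of these maps in series. Let $\kappa_j=2^j$ and let $\Lambda=(\lambda_j)_{j\ge1}$ with $\lambda_j\in C_{2^j}$. Write $\beta_j$ for the corresponding numbers in \eqref{Tmap}. Given $y=(y_j)_{j\ge1}\in\C^\N$ and $\xi\in\C$, define $y'=(y'_j)_{j\geq1}$ and $\zeta_j$ by
\begin{equation}\label{cascade}
\zeta_0=\xi,\qquad(y_j',\zeta_j)=T_{2^j,\lambda_j}(y_j,\zeta_{j-1}),\quad j\ge1.
\end{equation}
The counterpart of \eqref{kernel} is the conservation law
\begin{equation}\label{conserve}
\xi-\zeta_J=\sum_{j\le J}2^j(y_j'-y_j),
\end{equation}
whose coefficients do not depend on $\Lambda$. Finally, set
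\begin{equation}\label{phases}
U_0=1,\qquad U_j=U_{j-1}\frac{|\beta_j|}{\beta_j},\qquad\rho=\prod_{j\ge1}|\lambda_j|.
\end{equation}

\begin{lemma}\label{output}
Fix $\Lambda$ and suppose that $(\xi,y_1,y_2,\dots)$ is a standard family. Then:
\begin{enumerate}
\item $U_j\zeta_j$ converges almost surely to a limit $\hat\xi$, and $\|\hat\xi-U_j\zeta_j\|_2\le2^{1-j}$.
\item $(\hat\xi,y_1',y_2',\dots)$ is a standard family.
\item $\hat\xi-\rho\xi$ is a Borel function of $(\Lambda,y)$, and $\xi-\rho\hat\xi$ is a Borel function of $(\Lambda,y')$. In particular,
$$\E[\xi+\hat\xi\mid y]=\hat\xi-\rho\xi,\qquad\E[\xi+\hat\xi\mid y']=\xi-\rho\hat\xi.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, the map
\begin{equation}\label{finite}
(y_1,\dots,y_j,\xi)\longmapsto(y_1',\dots,y_j',U_j\zeta_j)
\end{equation}
is unitary, so the family on the right is standard. By \eqref{Tmap} and \eqref{phases}, $U_j\zeta_j$ equals $|\lambda_j|U_{j-1}\zeta_{j-1}$ plus a multiple of $y_j$. Put $\rho_{i,j}=\prod_{i<l\le j}|\lambda_l|$. Then $U_j\zeta_j-\rho_{i,j}U_i\zeta_i$ is a linear combination of $y_{i+1},\dots,y_j$, and so it is independent of $\zeta_i$. A standard variable has second absolute moment $2$, and hence
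$$\E|U_j\zeta_j-U_i\zeta_i|^2=4(1-\rho_{i,j})\le4\sum_{l>i}2\cdot4^{-l}\le4^{1-i}.$$
This proves (1), and (2) follows by letting $j\to\infty$ in \eqref{finite}.

Taking $i=0$ shows that $U_j\zeta_j-\rho_{0,j}\xi$ is a linear combination of $y_1,\dots,y_j$. The inverse of \eqref{finite} is its adjoint, so $\xi-\rho_{0,j}U_j\zeta_j$ is a linear combination of $y'_1,\dots,y'_j$. In both cases the coefficients are continuous in $\Lambda$, and we let $j\to\infty$. The two conditional expectations follow because $\xi$ is independent of $y$ and $\hat\xi$ is independent of $y'$.
\end{proof}

\section{The main results}\label{S3}

We first treat a fixed inner function. For the chain $X^I$ and $h,k\in K_I$ we have
$$\langle f_h,f_k\rangle=\Re\langle h,k\rangle,\qquad\cE(f_k)=\tfrac12\|(1-z)k\|^2.$$
The next statement should be compared with \eqref{HRint}.

\begin{proposition}\label{interp}
Let $h\in K_I$. Then $f_h\in\Hm$ if and only if
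\begin{equation}\label{newint}
h=(1-z)k+a+bI\quad\text{for some }k\in K_I,\ a,b\in\C.
\end{equation}
Every pair $(a,b)\in\C^2$ occurs in \eqref{newint} for some $h\in K_I$.
\end{proposition}

\begin{proof}
We use the decompositions $K_{zI}=zK_I\oplus\C=K_I\oplus\C I$. If $f_h\in\Hm$, testing \eqref{H-1} on the functions $f_u$ gives $|\langle u,h\rangle|\le C'\|(1-z)u\|$ for all $u\in K_I$. Hence there is $g\in K_{zI}$ with $\langle u,h\rangle=\langle(z-1)u,g\rangle$ for all $u\in K_I$. Write $g=zk-a=k'+bI$ with $k,k'\in K_I$. Then $h=k-k'$, which is \eqref{newint}.

Conversely, \eqref{newint} says that $zk-a=(k-h)+bI$. Put
$$G=\Re\big(k[0]-a\xi(1)\big)=\Re\big((k-h)[1]+bI[1]\big).$$
Here $\xi(1)$ is independent of $X^I_0$, and $I[1]$ is independent of $X^I_1$ because $I\perp K_I$. So Lemma \ref{fb} applies with $g_0=f_k$ and $g_1=f_{k-h}$, and $f_h\in\Hm$.

Finally, $K_I$ contains $P_I1=1-\ol{I(0)}I$ and $\tilde k=(I-I(0))/z$, and $\tilde k=(1-z)\tilde k-I(0)+I$. The pairs $(1,-\ol{I(0)})$ and $(-I(0),1)$ span $\C^2$, since $|I(0)|<1$.
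\end{proof}

\begin{proof}[Proof of Theorem \ref{MT-two}]
(1) Let $D_n=1+z+\dots+z^{n-1}$. The sum $S_n(f_h)$ is centered Gaussian with variance $\|hD_n\|^2$. If \eqref{newint} holds, then $\|(1-z)kD_n\|\le2\|k\|$, and so
$$\frac{\E S_n^2}{n}=|a|^2+|b|^2+2\Re(\ol ab\,\sigma_n)+o(1),\qquad\sigma_n:=\frac{\langle ID_n,D_n\rangle}{n}.$$
By Proposition \ref{interp}, every $f_h\in\Hm$ satisfies the central limit theorem exactly when $(\sigma_n)$ converges.

The numbers $\sigma_n$ are the Ces\`aro means of the Taylor series of $I$ at $1$. If they converge, then $I$ has a radial limit at $1$, and this limit is non-tangential by Lindel\"of's theorem. Conversely, suppose that $I$ has the non-tangential limit $\alpha$ at $1$. Then $I(e^{iw/n})\to\alpha$ boundedly for $\Im w>0$. Poisson kernels span a dense subspace of $L^1(\R)$, so the boundary functions $I(e^{is/n})$ tend to $\alpha$ weak-$*$ in $L^\infty(\R)$. Now
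$$\sigma_n=\int_{-\pi n}^{\pi n}I(e^{is/n})\,\frac{\sin^2(s/2)}{2\pi n^2\sin^2(s/2n)}\,ds,$$
and the kernels converge in $L^1(\R)$ to the probability density $2\sin^2(s/2)/(\pi s^2)$. Hence $\sigma_n\to\alpha$.

(2) If $I$ has an angular derivative at $1$, then $(1-\ol{I(1)}I)/(1-z)\in K_I$ \cite{AC}. After changing $k$ and $a$, we may then take $b=0$ in \eqref{newint}. The function $u=h-k=a-zk$ lies in $K_I$ and satisfies $u-A_z^*u=h$. Thus $f_h=(\Id-Q)f_u$.

Conversely, if $f_{\tilde k}=(\Id-Q)g$, then $\|(\Id-rQ)^{-1}f_{\tilde k}\|\le2\|g\|$ for $0<r<1$. On the other hand,
\begin{equation}\label{resnorm}
\|(\Id-rQ)^{-1}f_{\tilde k}\|^2=\Big\|\frac{I-I(r)}{z-r}\Big\|^2=\frac{1-|I(r)|^2}{1-r^2}.
\end{equation}
The Julia--Carath\'eodory theorem now gives the angular derivative.
\end{proof}

We now let the zeros move. The idea is that over a time $n\approx4^J$, the sum of the outputs $\hat\xi$ is nearly $U_J$ times the sum of the inputs $\xi$. We arrange that $U_J$ has a prescribed law and is nearly frozen on that time scale, although each $U_j$ is eventually forgotten.

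\begin{proof}[Proof of Theorem \ref{MT-one}]
If $V$ is constant, independent normal variables will do. Assume that it is not. Since $f$ may be multiplied by a constant, we may also assume that $V\le4$. Let $\nu$ be the law of $U=\exp(2i\arcsin(\sqrt V/2))$. Then $|U-1|^2=V$, and $\nu$ is not a point mass.

\underline{Step 1: the zeros.} For $l\ge1$ and $t\in\Z$, take independent variables $\varepsilon_l(t)\in\{0,1\}$ and $\tilde\eta_l(t)\in\T\cup\{0\}$ such that
$$\Prob(\varepsilon_l(t)=1)=8^{-l},\qquad\tilde\eta_l(t)\ \text{has law}\ \frac{l}{l+1}\,\delta_0+\frac1{l+1}\,\nu.$$
Let $\theta(t)$ be the collection of these variables at time $t$, and let $\cA=\sigma(\theta(t):t\in\Z)$. Put $\eta_l(t)=\tilde\eta_l(s)$, where $s$ is the last time $s\le t$ with $\varepsilon_l(s)=1$. The process $\eta(t)=(\eta_l(t))_{l\ge1}$ is stationary and ergodic, its coordinates are independent, and $\eta(t)$ is a function of $\eta(t-1)$ and $\theta(t)$.

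Almost surely $\eta(t)$ has infinitely many non-zero terms. Let $U_0(t)=1$, and for $j\ge1$ let $U_j(t)$ be the first non-zero term of
$$\eta_j(t),\ \eta_{j+1}(t),\ \eta_{j+2}(t),\ \dots$$
For $j\ge1$, the variable $U_j(t)$ has law $\nu$. By Lemma \ref{unitary}, there is a unique $\lambda_j(t)\in C_{2^j}$ for which $\beta_j/|\beta_j|=U_{j-1}(t)/U_j(t)$. So the $U_j(t)$ are the phases \eqref{phases} of $\Lambda(t)=(\lambda_j(t))_{j\ge1}$. Note that $\lambda_j(t)=1$ exactly when $U_j(t)=U_{j-1}(t)$. Since $\nu$ is not a point mass,
\begin{equation}\label{active}
\Prob(|\lambda_j(t)|<1)>0,\qquad j\ge1.
\end{equation}

\underline{Step 2: the chain.} Let $(\xi(t))_{t\in\Z}$ be a standard family independent of $\cA$. We obtain $y(t)$ from $y(t-1)$ by applying \eqref{cascade} with the zeros $\Lambda(t)$ and the input $\xi(t)$. Write $\zeta_j(t)$, $\hat\xi(t)$ and $\rho(t)$ for the other quantities produced in this step.

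Start the recursion at time $-N$ from an independent standard family. By Lemma \ref{output}(2), each later $y(t)$ is again standard and is independent of $\cA\vee\sigma(\xi(s):s>t)$. The laws obtained for different $N$ are therefore consistent. Kolmogorov's theorem gives a stationary process $(\theta(t),\xi(t),y(t))_{t\in\Z}$ with these properties.

We claim that $y(t)$ is measurable with respect to the completion $\mathcal F_t$ of $\sigma(\theta(s),\xi(s):s\le t)$. Suppose that $\zeta_{j-1}(t)$ is $\mathcal F_t$-measurable for all $t$, which is true for $j=1$. Iterating \eqref{Tmap} shows that
$$y_j(t)-y_j(t-N)\prod_{t-N<s\le t}\ol{\lambda_j(s)}$$
is $\mathcal F_t$-measurable. As $N\to\infty$, the product tends to $0$ almost surely, by \eqref{active} and the ergodic theorem, while the law of $y_j(t-N)$ is fixed. So $y_j(t)$ is $\mathcal F_t$-measurable for all $t$, and then so is $\zeta_j(t)$. The claim follows by induction.

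Define
$$X_t=\big(\eta(t),\eta(t+1),y(t)\big).$$
The pairs $Z_s=(\theta(s+1),\xi(s))$ are independent and identically distributed. By the claim, $X_t$ is a function of $(Z_s)_{s\le t}$. Also $X_{t+1}$ is a fixed function of $X_t$ and $Z_{t+1}$. Hence $(X_t)$ is a stationary ergodic Markov chain. By the reverse martingale theorem and the zero-one law,
$$\Big\|Q^ng-\int g\,d\pi\Big\|\le\Big\|\E[g(X_0)\mid Z_s,\ s\le-n]-\int g\,d\pi\Big\|_2\longrightarrow0.$$

\underline{Step 3: the observable.} Let
$$G=\frac{\Re(\xi(1)+\hat\xi(1))}{1+\rho(1)},$$
and let $f=g_0-g_1\in\Hm$ be given by Lemma \ref{fb}. Since $G$ has moments of all orders, so does $f$. Lemma \ref{output}(3), applied conditionally on $\cA$, gives
$$\E[G\mid\cA,y(0)]=\frac{\Re(\hat\xi(1)-\rho(1)\xi(1))}{1+\rho(1)},\qquad
\E[G\mid\cA,y(1)]=\frac{\Re(\xi(1)-\rho(1)\hat\xi(1))}{1+\rho(1)}.$$
The first expression is a function of $(\eta(1),y(0))$, hence of $X_0$. The second is a function of $(\eta(1),y(1))$, hence of $X_1$. They are therefore equal to $g_0(X_0)$ and $g_1(X_1)$ respectively, and their difference is $\Re(\hat\xi(1)-\xi(1))$. By \eqref{tele},
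\begin{equation}\label{decomp}
S_k=\Re(\hat M_k-M_k)+g_0(X_k)-g_0(X_0),\qquad M_k=\sum_{t=1}^k\xi(t),\quad\hat M_k=\sum_{t=1}^k\hat\xi(t).
\end{equation}
Lemma \ref{output}(2) and induction on $k$ show that $(\hat\xi(1),\dots,\hat\xi(k),y(k))$ is a standard family conditionally on $\cA$. So, conditionally on $\cA$, each of $M$ and $\hat M$ is a random walk with independent standard steps.

\underline{Step 4: comparison of the two walks.} Let $4^J\le n<4^{J+1}$ with $J\ge2$. Put $m=\lfloor\sqrt J\rfloor$ and $U^{(n)}=U_J(0)$. We show that
\begin{equation}\label{key}
\max_{k\le n}\|\hat M_k-U^{(n)}M_k\|_2=o(\sqrt n).
\end{equation}
Let $\Omega_n\in\cA$ be the event that $\eta_l(0)=0$ for $J-m\le l<J+m$, and that $\varepsilon_l(t)=0$ for all $l\ge J-m$ and $1\le t\le n$. Then
$$\Prob(\Omega_n^c)\le\frac{2m}{J-m}+4^{J+1}\cdot2\cdot8^{m-J}\longrightarrow0.$$
On $\Omega_n$ we have $U_j(t)=U^{(n)}$ whenever $|j-J|\le m$ and $0\le t\le n$. For these $t$ it follows that $\lambda_j(t)=1$ for $J-m<j\le J+m$, and so $\zeta_{J+m}(t)=\zeta_{J-m}(t)$. The conservation law \eqref{conserve} telescopes in $t$, however the first $J-m$ zeros move. Thus on $\Omega_n$, for $k\le n$,
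$$\hat M_k-U^{(n)}M_k=\sum_{t=1}^k\big(\hat\xi(t)-U_{J+m}(t)\zeta_{J+m}(t)\big)-U^{(n)}\sum_{j\le J-m}2^j\big(y_j(k)-y_j(0)\big).$$
By Lemma \ref{output}(1), the first sum has $L^2$ norm at most $n2^{1-J-m}\le4\cdot2^{-m}\sqrt n$. The second has norm at most $2\sqrt2\cdot2^{J-m+1}\le6\cdot2^{-m}\sqrt n$. Off $\Omega_n$ we use the bound $\E[|\hat M_k-U^{(n)}M_k|^2\mid\cA]\le8n$, which follows from Step 3. Altogether, the left side of \eqref{key} is at most
$$\Big(10\cdot2^{-m}+\sqrt{8\,\Prob(\Omega_n^c)}\Big)\sqrt n,$$
and \eqref{key} is proved.

\underline{Step 5: the limit.} By \eqref{decomp} and \eqref{key},
\begin{equation}\label{approx}
\max_{k\le n}\big\|S_k-\Re\big((U^{(n)}-1)M_k\big)\big\|_2=o(\sqrt n).
\end{equation}
Conditionally on $\cA$, the process $k\mapsto\Re((U^{(n)}-1)M_k)$ is a centered Gaussian random walk with step variance $|U^{(n)}-1|^2$. For every $n$ this variance has the law of $V$. Hence $\E S_n^2/n\to\E V$, and the finite-dimensional distributions converge as stated.

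Donsker's theorem applies to $\Re M$ and to $\Re\hat M$ separately. Also $\max_{k\le n}|g_0(X_k)|/\sqrt n\to0$ in probability, because $g_0\in L^2(\pi)$. So \eqref{decomp} gives tightness, with continuous limit points, and the proof is complete.
\end{proof}

\begin{remark}
The variable $U^{(n)}$ is a function of $X_0$, and $M_n$ is independent of $X_0$. So \eqref{approx} also gives $\|\E[S_n\mid X_0]\|_2=o(\sqrt n)$. Adding this familiar condition to \eqref{H-1} therefore does not restore the central limit theorem.
\end{remark}

\begin{corollary}\label{bounded}
There are a stationary ergodic Markov chain and a bounded $f\in\Hm$ such that, for any constants $a_n\in\R$ and $b_n>0$, no subsequence of $(S_n-a_n)/b_n$ converges in law to $N(0,1)$.
\end{corollary}

\begin{proof}
Take the chain and the variable $G$ above, with $V$ non-constant. The law $\mu$ of $\sqrt V\,W_1$ is not normal, since its fourth moment $3\E V^2$ exceeds $3(\E V)^2$. The normal laws, point masses included, form a closed set for the quadratic Wasserstein distance. Let $\delta>0$ be the distance from $\mu$ to this set.

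Choose a bounded $G'$ with $4\|G-G'\|_2<\delta$. The function $f'\in\Hm$ attached to $G'$ by Lemma \ref{fb} is bounded, and $\|S_n(f')-S_n(f)\|_2\le4\sqrt n\,\|G-G'\|_2$. The laws of $S_n(f')/\sqrt n$ are tight, and all their limit points lie at distance less than $\delta$ from $\mu$. So none of these limit points is normal or degenerate. The convergence of types theorem shows that $f'$ has the required property.
\end{proof}

\section{Some examples}\label{S4}

\begin{example}
Let $I$ be the Blaschke product with zeros $\lambda_j=1-2^{-j}$, which is also used in \cite{HR}, normalized to have real coefficients. Its zeros form an interpolating sequence, so $(1-\lambda_j)|I'(\lambda_j)|$ is bounded below. Hence $I$ has no non-tangential limit at $1$. For $h=P_I1=1-I(0)I$ we have $f_h\in\Hm$ and
$$\E S_n^2/n=1+I(0)^2-2I(0)\sigma_n+o(1).$$
Since $I(0)\neq0$ and the real numbers $\sigma_n$ diverge, there is no asymptotic variance.
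\end{example}

\begin{example}
Let $I(z)=\exp(-(1+z)/(1-z))$. By Theorem \ref{MT-two}, every $f_h\in\Hm$ satisfies the central limit theorem. Yet \eqref{resnorm} gives $(1-r)\|(\Id-rQ)^{-1}f_{\tilde k}\|^2\to\frac12$, whereas the martingale method of \cite{KV} needs this limit to be $0$.
\end{example}

\begin{example}
In the proof of Theorem \ref{MT-one}, let $\nu$ be uniform on $\{1,-1\}$. Then $\lambda_j(t)$ is either $(4^j-1)/(4^j+1)$ or $1$, so the factors of one radial Blaschke product are simply switched on and off. The limit law of $S_n/\sqrt n$ is $\frac12\delta_0+\frac12N(0,4)$.
\end{example}

The examples for Theorem \ref{MT-three} again rest on a resolvent without a boundary value. This time it belongs to a tridiagonal matrix, whose distance from the sector condition is easy to control. Let $(e_j)_{j\ge1}$ be the usual basis of $\ell^2$. Given positive numbers $b_j$ and $d_j$, let $R_j$ act on $\operatorname{span}(e_j,e_{j+1})$ by
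$$R_j=\Delta_j\begin{pmatrix}1&b_j\\-b_j&1\end{pmatrix}\Delta_j,\qquad\Delta_j=\begin{pmatrix}d_j&0\\0&d_{j+1}\end{pmatrix},$$
and by $0$ on the orthogonal complement. Put $R=\sum_jR_j$. The symmetric part of $R$ is diagonal with entries $a_jd_j^2$, where $a_1=1$ and $a_j=2$ for $j\ge2$.

\begin{lemma}\label{cf}
Suppose that $b_j=(\tau_j\tau_{j+1})^{-1/2}$, where $\tau_j>0$ and $\sum\tau_j<\infty$. One can choose a decreasing sequence $(d_j)$, below any prescribed positive sequence, so that $\sum\|R_j\|<\infty$ and $\langle(s+R)^{-1}e_1,e_1\rangle$ has no limit as $s\to0^+$.
\end{lemma}

\begin{proof}
We require $(1+b_j)d_j^2\le2^{-j}$, which makes $\sum\|R_j\|$ finite. Let $R^{(j)}$ be the compression of $R$ to the closed span of $e_j,e_{j+1},\dots$, and put
$$\Phi_j(s)=\frac{d_j^2}{\tau_j}\langle(s+R^{(j)})^{-1}e_j,e_j\rangle,\qquad s>0.$$
Since $R^{(j)}$ is real with non-negative symmetric part, $0\le\Phi_j(s)\le d_j^2/(\tau_js)$. The Schur complement formula and the relation $b_j^2\tau_j\tau_{j+1}=1$ give
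\begin{equation}\label{schur}
\Phi_j(s)=\frac1{\tau_j(a_j+s/d_j^2)+\Phi_{j+1}(s)}.
\end{equation}
Let $F_N=1/(\tau_1a_1+1/(\tau_2a_2+\dots+1/(\tau_Na_N)))$. Suppose that $d_1,\dots,d_N$ have been chosen. Take $s_N\in(0,1/N)$ very small compared with $d_N^2$, and then $d_{N+1}^2$ very small compared with $s_N$. By \eqref{schur} and the bound on $\Phi_{N+1}$, we can ensure in this way that $|\Phi_1(s_N)-F_N|<1/N$, whatever the later choices are.

It remains to see that $(F_N)$ diverges. We have $|F_N-F_{N-1}|=1/(q_Nq_{N-1})$, where $q_{-1}=0$, $q_0=1$ and $q_N=\tau_Na_Nq_{N-1}+q_{N-2}$. By induction $q_N\le\prod_{j\le N}(1+2\tau_j)$, and these products are bounded. So $|F_N-F_{N-1}|$ is bounded below.
\end{proof}

We recall some facts on second quantization; see \cite[Ch.~4]{Ja} and \cite{CG}. Let $\pi$ be the standard Gaussian measure on $\R^\N$, with coordinates $x_j$. Let $M$ be a bounded real matrix on $\ell^2$ with $M+M^\top\ge0$. Then
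$$N_M=\sum_{i,j}M_{ij}\,\partial_i^*\partial_j,\qquad\partial_i^*=x_i-\partial_i,$$
is the negative of the generator of a stationary Gaussian Markov process with marginal $\pi$, an Ornstein--Uhlenbeck process. Each Wiener chaos reduces $N_M$, and $N_M$ is bounded on it. Polynomials in finitely many variables form a core for $N_M$ and for $N_M^*=N_{M^\top}$. On linear functions, identified with $\ell^2$, the operator $N_M$ acts as $M$. Finally,
\begin{equation}\label{form}
\langle N_Mg,g'\rangle=\int\langle M\nabla g,\nabla g'\rangle\,d\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT-three}(1)]
Let $b_j=2^j/8$, which has the form required in Lemma \ref{cf} with $\tau_j=8\sqrt2\cdot2^{-j}$. Choose $\delta_m>0$ so that $\omega\ge4b_{m+1}$ on $(0,\delta_m)$. Choose $p_j>0$ with $\sum p_j=1$ and $\sum_{j>m}p_j\le\delta_m/2$ for all $m\ge1$. Then choose $(d_j)$ by Lemma \ref{cf}, with $2(1+b_j^2)d_j^2\le p_j$.

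Call an operator $A$ \emph{$c$-sectorial} if $|\Im\langle Av,v\rangle|\le c\Re\langle Av,v\rangle$ on its domain. For $v$ in the complex span of $e_j$ and $e_{j+1}$,
$$\Re\langle p_jR_j^{-1}v,v\rangle=\frac{p_j}{1+b_j^2}|\Delta_j^{-1}v|^2\ge2|v|^2,$$
and $p_jR_j^{-1}$ is $b_j$-sectorial there. Hence $p_jR_j^{-1}-\Id$ is $2b_j$-sectorial with positive definite symmetric part. The same is true of its inverse $M_j$, which we extend by $0$ to $\ell^2$. Define Markov operators preserving $\pi$ by
$$Q_j=(\Id+N_{M_j})^{-1}=\int_0^\infty e^{-t}e^{-tN_{M_j}}\,dt,\qquad Q=\sum_{j\ge1}p_jQ_j.$$
Writing $v=Q_jg$, we have
\begin{equation}\label{Qj}
\langle(\Id-Q_j)g,g\rangle=\langle N_{M_j}v,v\rangle+\|N_{M_j}v\|^2.
\end{equation}
Together with \eqref{form}, this shows that $\Id-Q_j$ is $2b_j$-sectorial. If $\cE(g)=0$, then \eqref{Qj} and \eqref{form} give $g=v$ and $\partial_jg=0$ for every $j$, so $g$ is constant. The chain is therefore ergodic.

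Let $g$ be a non-constant unit vector and put $x=\cE(g)\in(0,2]$. Since $4b_1=1$, there is a largest $m\ge1$ with $4b_m\le\omega(x)$. Then $x\ge\delta_m$, and
$$|\Im\langle Qg,g\rangle|\le2b_m\,x+\sum_{j>m}p_j\le\tfrac12\omega(x)x+\tfrac12x\le\omega(x)x.$$

On linear functions $\Id-Q_j$ acts as $M_j(\Id+M_j)^{-1}=R_j/p_j$, so $\Id-Q$ acts as $R$. Let $f=x_1$. Then $f$ is an eigenfunction of $\Id-\frac12(Q+Q^*)$ with eigenvalue $d_1^2>0$, and so $f\in\Hm$. With $s=(1-r)/r$,
$$\langle(\Id-rQ)^{-1}f,f\rangle=r^{-1}\langle(s+R)^{-1}e_1,e_1\rangle,$$
which has no limit as $r\to1^-$. Proposition \ref{abel} completes the proof.
\end{proof}

\section{Continuous time}\label{S5}

The same matrix settles the graded sector condition.

\begin{proof}[Proof of Theorem \ref{MT-three}(2)]
Apply Lemma \ref{cf} with $\tau_j=1/c_{j-1}$, so that $b_j=\sqrt{c_{j-1}c_j}\le c_j$. Let $L=-N_R$. On polynomials,
$$\cE(g)=\sum_ja_jd_j^2\|\partial_jg\|^2,\qquad
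L_a=\sum_jb_jd_jd_{j+1}\big(\partial_{j+1}^*\partial_j-\partial_j^*\partial_{j+1}\big).$$
The first formula extends to the domain of $L$ and shows that the process is ergodic.

Let $\mathcal G_n$ be spanned by the Hermite polynomials whose multi-index $(m_j)$ satisfies $\sum_jjm_j=n$. These spaces are finite-dimensional and orthogonal, and their algebraic sum is the space of polynomials. The operators $\partial_j^*\partial_j$ preserve $\mathcal G_n$, while $\partial_{j+1}^*\partial_j$ raises $n$ by one and $\partial_j^*\partial_{j+1}$ lowers it by one. So $L$ is graded. An element of $\mathcal G_n$ depends only on $x_1,\dots,x_n$. Hence for $g\in\mathcal G_n$ and $g'\in\mathcal G_{n+1}$,
$$|\langle L_ag,g'\rangle|\le\sum_{j\le n}b_j\,\|d_j\partial_jg\|\,\|d_{j+1}\partial_{j+1}g'\|\le c_n\,\cE(g)^{1/2}\cE(g')^{1/2},$$
which is \eqref{graded}.

The function $f=x_1$ lies in $\Hm$, because $|\langle f,g\rangle|=|\langle1,\partial_1g\rangle|\le\cE(g)^{1/2}/d_1$. The integral $\int_0^tf(X_u)\,du$ is centered Gaussian with variance
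$$v(t)=2\int_0^t(t-u)\langle e^{-uR}e_1,e_1\rangle\,du.$$
Convergence in law would force $v(t)/t$ to converge. But then
$$2\langle(s+R)^{-1}e_1,e_1\rangle=s^2\int_0^\infty e^{-st}v(t)\,dt$$
would converge as $s\to0^+$, contrary to Lemma \ref{cf}.
\end{proof}

Non-Gaussian limits also occur in continuous time.

\begin{corollary}\label{cont}
There are a stationary ergodic Markov process with bounded generator and an $f\in\Hm$ such that $t^{-1/2}\int_0^tf(X_s)\,ds$ converges to a law which is not normal.
\end{corollary}

\begin{proof}
Take the chain $(X_k)$ and the function $f$ of Theorem \ref{MT-one}, with $V$ non-constant. Let the chain wait at $X_k$ for a time $\ell_k$, where the $\ell_k$ are independent exponential variables of mean $1$, independent of the chain. The generator is $Q-\Id$, so ergodicity and the space $\Hm$ are unchanged. Up to the $n$-th jump, the integral of $f$ equals
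$$\sum_{k<n}f(X_k)+\sum_{k<n}(\ell_k-1)f(X_k).$$
Conditionally on the chain, the terms of the second sum are independent and centered. By the ergodic theorem, almost surely their total variance is asymptotic to $n\|f\|^2$ and $\max_{k<n}|f(X_k)|=o(\sqrt n)$. So Lindeberg's condition holds. The two rescaled sums therefore converge jointly, as processes, to $\sqrt V\,W$ and $\|f\|W'$, where $W'$ is a Brownian motion independent of $(V,W)$.

The number of jumps up to time $t$ is almost surely asymptotic to $t$, and $\max_{k\le n}\ell_k|f(X_k)|=o(\sqrt n)$ almost surely. A random change of time now gives the limit law of $\sqrt{V+\|f\|^2}\,W_1$, which is not normal.
\end{proof}

\section{Open questions}\label{S6}

We have not determined all the possible limit laws. By the proof of Lemma \ref{fb}, every limit point of $S_n/\sqrt n$ with $f\in\Hm$ is the difference of two centered normal variables, which need not be jointly normal. In particular it is sub-Gaussian. The limits in Theorem \ref{MT-one} are all symmetric. Which laws occur in general, and can a limit be skewed?

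In Theorem \ref{MT-three} the central limit theorem fails because the variance oscillates, while for the chains of Theorem \ref{MT-one} we have proved no sector-type estimate. We do not know whether a non-Gaussian limit is compatible with the bounds in Theorem \ref{MT-three} for every choice of $\omega$ or of $(c_n)$.

Finally, our state spaces carry infinitely many separated time scales and have no spatial structure. It would be interesting to know whether \eqref{H-1} can fail to give the central limit theorem for a local observable of a translation invariant particle system with finite range interactions.

\end{document}
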